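\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\gam}{\gamma_\ell^{(k)}}

\title{The $\ell$-degree Tur\'an densities of single hypergraphs:\\ every rational value occurs for $\ell\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-degree Tur\'an density $\gam(F)$ of a $k$-uniform hypergraph $F$ is the threshold for the normalized minimum $\ell$-degree that forces a copy of $F$. We prove that for all integers $k>\ell\ge5$, every rational number in $[0,1)$ is the $\ell$-degree Tur\'an density of a single $k$-uniform hypergraph. This answers a question of Tang and Zhou for every $\ell\ge5$, with no restriction on $k-\ell$. The case $\ell=k-1$ gives the conjecture of Gao, Pikhurko, Rong and Sun for $k\ge6$.
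\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices. The Tur\'an density of a family $\F$ of $k$-graphs is the limiting maximum edge density of a $k$-graph containing no member of $\F$. For $k=2$ the possible values are the numbers $1-1/r$, and each comes from one forbidden graph. For $k\ge3$ the possible values are far richer, and it matters whether one forbids an arbitrary family, a finite family or one hypergraph. The last setting is the original one, and it offers the least freedom.

\subsection{\texorpdfstring{$\ell$}{l}-degree Tur\'an densities}

Let $1\le\ell<k$. For a $k$-graph $G$, let $\delta_\ell(G)$ be the least number of edges containing an $\ell$-set of vertices. Following Mubayi and Zhao~\cite{MZ} and Lo and Markstr\"om~\cite{LM}, put
\[
\gam(\F)=\lim_{n\to\infty}
\frac{\max\{\delta_\ell(G): v(G)=n,\ G\text{ is }\F\text{-free}\}}{\binom{n-\ell}{k-\ell}}.
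\]
Write $\Gamma^{k,\ell}\subseteq\Gamma^{k,\ell}_{\mathrm{fin}}\subseteq\Gamma^{k,\ell}_\infty$ for the sets of values taken on single $k$-graphs, on nonempty finite families and on all nonempty families.

The largest of these sets is now known: $\Gamma^{k,\ell}_\infty=[0,1)$ for $k>\ell\ge2$, by work of Lin and Zhou~\cite{LZ}, of Li and Liu, and of Gao, Pikhurko, Rong and Sun~\cite{GPRS2}. In the construction of Lin and Zhou, no finite subfamily attains the prescribed density. For finite families, all rationals in $[0,1)$ were realized in~\cite{GPRS} for $\ell=k-1$, and by Tang and Zhou~\cite{TZ} for $\ell>k/2$. These two papers raise the corresponding problems for one forbidden hypergraph.

\begin{conjecture}[Gao, Pikhurko, Rong and Sun~\cite{GPRS}]\label{conj}
If $k\ge3$, then $\mathbb Q\cap[0,1)\subseteq\Gamma^{k,k-1}$.
\end{conjecture}

\begin{question}[Tang and Zhou~\cite{TZ}]\label{ques}
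Does $\mathbb Q\cap[0,1)\subseteq\Gamma^{k,\ell}$ hold whenever $k>\ell\ge2$?
\end{question}

Keevash and Zhao~\cite{KZ} realized the values $1-1/r$ for $\ell=k-1$. Ai, Ding, Liu and Yang~\cite{ADLY} showed that $x\mapsto1/(2-x)$ preserves $\Gamma^{k,\ell}$ for $\ell\ge k/2$. Xiao and Yang~\cite{XY2} found elements of $\Gamma^{k,\ell}$ near $1$ that generate any given real number field. The closest earlier result is also due to Xiao and Yang~\cite{XY}: the set $\Gamma^{k,\ell}$ is dense in $[0,1]$ for $k>\ell\ge4$, and for $\ell\in\{2,3\}$ when $k$ is large. Their argument approximates a given value but does not attain it.

\subsection{Main result and proof overview}

\begin{theorem}\label{thm:main}
Let $k>\ell\ge5$. For every rational $\alpha\in[0,1)$ there is a $k$-graph $F$ with $\gam(F)=\alpha$.
\end{theorem}

This answers Question~\ref{ques} for all $\ell\ge5$ and gives Conjecture~\ref{conj} for $k\ge6$. It includes the range $5\le\ell\le k/2$, which~\cite{TZ} does not reach even with finite families. The cases $\ell\in\{2,3,4\}$ are not settled here.

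\paragraph{Proof overview.}
The hypergraph $F$ is the categorical product of bounded pieces of all hosts with degree above $\alpha$, so the upper bound is nearly automatic. The task is to find a hypergraph $W$ of degree $\alpha$ that receives no homomorphism from this product, although such a map could combine information from many factors.

We divide $W$ into small cells. Each cell $x$ of its innermost part imposes a congruence on the edges that meet $x$ in at least $\ell-2$ vertices. These congruences force the cell of a point, on a large box of the product, to depend on just one coordinate. A second rule, which is almost tight at $\alpha$, then forces certain \emph{marked} $\ell$-sets to appear in that coordinate.

The marked sets have degree exactly $\alpha$. They cannot be completed by $(k-\ell)$-sets whose vertices are too close together, and this loss has to be matched exactly in the hosts. Our completions therefore take their vertices from distinct members of a fixed partition. A host that does better contains a clique in the shadow of the completions. This clique survives in the product because every pair lies in an edge in each of the other factors.

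Several ingredients come from earlier work. Products of hosts were used by Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY} and by Xiao and Yang~\cite{XY2,XY}. Exchanging coordinates under a parity constraint, and restricting to the support of a link, both appear in~\cite{XY}; the latter builds on~\cite{ADLY}. Cyclic windows go back to~\cite{MZ}. Lemma~\ref{lem:cyclic} and the use of an independent random choice for each completion are taken from~\cite{LZ}.

\paragraph{Organization.}
Section~\ref{sec:pre} contains the standard tools. Section~\ref{sec:con} builds $W$ and estimates its degrees. Section~\ref{sec:hom} defines $F$ and analyzes homomorphisms from $F$ to $W$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:end} discusses the remaining cases.

\section{Preliminaries}\label{sec:pre}

Throughout, $s=k-\ell$. An $s$-set or an ordered $s$-tuple \emph{completes} an $\ell$-set $S$ if, together with $S$, it forms an edge. An $n$-vertex $k$-graph is \emph{$a$-dense} if each $\ell$-set is completed by more than $an^s$ ordered tuples. Equivalently, fewer than $(1-a)n^s$ of all the $n^s$ tuples fail to complete it.

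\subsection{Sampling and products}

The first lemma is standard; compare~\cite{MZ,LM}.

\begin{lemma}\label{lem:sample}
Given $\delta>0$, let $n'$ be sufficiently large. In any $a$-dense $k$-graph with at least $n'$ vertices, at least half of the $n'$-sets induce $(a-\delta)$-dense $k$-graphs.
\end{lemma}

\begin{proof}
Sample $n'$ vertices without replacement and condition on $\ell$ of them. The number of sampled tuples completing this $\ell$-set has mean at least $(a-\delta/2)(n')^s$. Replacing one sampled vertex changes it by at most $s(n')^{s-1}$. By the bounded differences inequality, it is at most $(a-\delta)(n')^s$ with probability $e^{-\Omega(n')}$. Now sum over the $\binom{n'}\ell$ sets of positions.
\end{proof}

The \emph{product} $H_1\times\dots\times H_r$ of $k$-graphs has vertex set $\prod_iV(H_i)$, whose elements we call \emph{points}. A set of $k$ points is an edge if, for each $i$, their $i$-th coordinates are the $k$ vertices of an edge of $H_i$. Thus, if we choose an edge in each factor, we may \emph{align} these edges in any order to get an edge of the product. Points are \emph{disjoint} if any two of them differ in every coordinate. A \emph{box} is a set $\prod_iX_i$ with $X_i\subseteq V(H_i)$, and the sets $X_i$ are its \emph{sides}.

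\begin{lemma}\label{lem:product}
If every sufficiently large $\alpha$-dense $k$-graph contains one of $H_1,\dots,H_r$, then $\gam(H_1\times\dots\times H_r)\le\alpha$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and let $G$ be $(\alpha+\eta)$-dense on $n\to\infty$ vertices. By Lemma~\ref{lem:sample}, there is a constant $n'$ such that at least half of the $n'$-sets contain some $H_i$. Hence one $H_i$ has $\Omega(n^{v(H_i)})$ copies in $G$. Erd\H os's theorem on complete partite hypergraphs~\cite{Er} gives arbitrarily large blow-ups of this $H_i$ in $G$. The product embeds in such a blow-up by projection to its $i$-th coordinate.
\end{proof}

\subsection{Auxiliary results}

\begin{lemma}[Zykov~\cite{Zy}]\label{lem:zykov}
Let $P\ge s\ge2$. An $s$-graph on $n$ vertices with more than $\binom Ps(n/P)^s$ edges has $P+1$ vertices of which any two lie in a common edge.
\end{lemma}

This is the bound on the number of copies of $K_s$ in a $K_{P+1}$-free graph, applied to the graph of covered pairs.

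\begin{lemma}[cf.~\cite{LZ}]\label{lem:cyclic}
Let $\mu$ be a nonzero measure on $\mathbb Z_N$, and let $1\le w<N$. There is $i$ with $\mu(i)>0$ and $\mu(\{i+1,\dots,i+w\})\le\frac wN\mu(\mathbb Z_N)$.
\end{lemma}

\begin{proof}
The inequality holds for some $i$ by averaging. If $\mu(i)=0$, it also holds for $i-1$. Repeat until the weight is positive.
\end{proof}

Our construction misses the values $1-1/r$ when $s\le3$. They are covered by the following consequence of~\cite{ADLY}, whose proof we include.

\begin{lemma}\label{lem:known}
If $s\le\ell$, then $1-1/r\in\Gamma^{k,\ell}$ for every integer $r\ge1$.
\end{lemma}

\begin{proof}
Let $F_1$ be one edge, and suppose that $\gam(F_r)=1-1/r$. To form $F_{r+1}$, start with $\ell$ disjoint copies of $F_r$. For each $\ell$-set $S$ with one vertex in each copy, add a new copy $C_S$ of $F_r$. For each $v\in V(C_S)$, add an edge consisting of $S$, $v$ and $s-1$ new vertices.

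For the lower bound, put an extremal $F_r$-free $k$-graph on a set $R$ of proportion $(r/(r+1))^{1/s}$. Add all $k$-sets with between $1$ and $\ell$ vertices outside $R$. Since $s\le\ell$, every $\ell$-set has normalized degree at least $r/(r+1)-o(1)$. In a copy of $F_{r+1}$, one of the sets $S$ would lie outside $R$. Then $C_S$ would lie in $R$, which is impossible.

For the upper bound, let $G$ be large and $(r/(r+1)+\eta)$-dense, and let $\eta'\ll\eta$. Given $S$, let $V_S$ be the set of vertices outside $S$ that lie with $S$ in at least $\eta'n^{s-1}$ edges. Then $|V_S|^s\ge\frac r{r+1}n^s$. Each $\ell$-set has fewer than $(\frac1{r+1}-\eta)n^s$ failing tuples, so $G[V_S]$ is $(1-1/r+\eta)$-dense. Hence it contains $F_r$ even after boundedly many vertices are deleted, and $F_{r+1}$ can be embedded greedily.
\end{proof}

\section{The construction and its minimum degree}\label{sec:con}

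Fix $k>\ell\ge5$ and a rational $\alpha\in(0,1)$. Define an integer $m\ge0$ and a number $\beta\in(0,1/2]$ by
\begin{equation}\label{eq:beta}
\frac1{1-\alpha}=m+\frac1{1-\beta}.
\end{equation}
Put $q=2$ if $\beta<1/2$, and $q=3$ if $\beta=1/2$. In the latter case $\alpha=1-1/(m+2)$, so by Lemma~\ref{lem:known} we may and do assume that $s\ge4$ when $q=3$. Congruences are modulo $q$ unless stated otherwise.

\subsection{The critical window length}

For $b,p\in[0,1]$ and a binomial random variable $Z\sim\operatorname{Bin}(s,p)$, set
\[
f(b,p)=\mathbb E\bigl[\mathbf 1_{\{Z\not\equiv-2\}}\bigl(1-(1-b)^Z\bigr)\bigr],\qquad
g(p)=\min_j\Pr[Z\not\equiv j],
\]
and $\tau(b)=\max_p\min\{f(b,p),g(p)\}$. To interpret $f$, take $s$ independent samples, a set of measure $p$, and a subset of it of measure $bp$. Then $f(b,p)$ is the probability that the subset is hit and that the number of samples in the larger set is not $-2$ modulo $q$.

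\begin{lemma}\label{lem:critical}
There are $b_*\in(0,1)$ and $c>0$ such that $\tau(b)<\beta$ for all $b<b_*$, and $\tau(b_*+t)\ge\beta+ct$ for all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
The function $\tau$ is continuous and nondecreasing, with $\tau(0)=0$. Taking $p=1/2$ shows that $\tau(1)>\beta$. Indeed, for $q=2$ we get $f=g=1/2$. For $q=3$ each residue has probability at most $\frac13+\frac23\,2^{-s}$, so both functions are at least $\frac23-\frac53\,2^{-s}>\frac12$.

Let $b_*\in(0,1)$ be the least solution of $\tau(b)=\beta$, and let $p_*$ attain the maximum there. We have $0<p_*<1$, since $g(0)=g(1)=0$. As $f(b_*,p_*)>0$, the partial derivative $\partial f/\partial b$ is positive at $(b_*,p_*)$. If $g(p_*)>\beta$, then $p=p_*$ gives the required growth.

Suppose that $g(p_*)=\beta$. We claim that $g$ is a polynomial near $p_*$ and $g'(p_*)\ne0$. For $q=2$ this holds because $g(p)=(1-|1-2p|^s)/2$ and $\beta<1/2$. For $q=3$, all residues have positive probability, so exactly one residue $j$ has probability $1/2$ and the others have less. With $Z'\sim\operatorname{Bin}(s-1,p)$,
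\[
\Pr[Z\equiv j]=p\Pr[Z'\equiv j-1]+(1-p)\Pr[Z'\equiv j],
\]
and the derivative of this expression is $s(\Pr[Z'\equiv j-1]-\Pr[Z'\equiv j])$. If it vanished at $p_*$, both probabilities would equal $1/2$. This is impossible, as $Z'$ takes all three residues.

Now take $p=p_*\pm\nu t$, with the sign that increases $g$ and with a sufficiently small constant $\nu>0$. Both $g(p)$ and $f(b_*+t,p)$ are then at least $\beta+\Omega(t)$.
\end{proof}

\subsection{The construction}

Choose an integer $P\ge s$ such that $\kappa:=s!\binom Ps/P^s>\alpha$, and write
\begin{equation}\label{eq:quota}
\alpha=\kappa\,\frac dQ\qquad\text{with integers }1\le d<Q.
\end{equation}
Let $M\ge P\ell Q$ be a large multiple of $P$. Put
\[
\eps=1/M,\qquad N=M^2,\qquad w=\lceil b_*N\rceil-1,\qquad b=w/N,\qquad b'=b+(1-b)\eps.
\]
Constants implicit in estimates involving $\eps$ do not depend on $M$. Since $b_*-\eps^2\le b<b_*$, Lemma~\ref{lem:critical} gives
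\begin{equation}\label{eq:gap}
\tau(b)<\beta\qquad\text{and}\qquad\beta':=\tau(b')\ge\beta+\Omega(\eps).
\end{equation}
Let $p$ attain the maximum defining $\tau(b')$. Define $\alpha'$ from $m$ and $\beta'$ as in~\eqref{eq:beta}. Then $\alpha'\ge\alpha+\Omega(\eps)$.

Take $n\to\infty$ vertices; we ignore rounding. Partition them into $R,Y_1,\dots,Y_m$ so that, for $0\le j\le m$, the set $R_j:=R\cup Y_1\cup\dots\cup Y_j$ has proportion $r_j$, where
\[
r_j^s=1-(m-j)(1-\alpha').
\]
Split $R$ into $A$ and $B$, with $|A|=p|R|$. Split each of $A,B,Y_1,\dots,Y_m$ into $MN$ equal \emph{cells}, indexed by a \emph{label} in $[M]$ and a \emph{position} in $\mathbb Z_N$. Vertices inherit the label and position of their cell. Labels are ordered cyclically, with $1$ following $M$. The \emph{window} of a cell with position $i$ is the set of positions $\{i+1,\dots,i+w\}$.

Divide $[M]$ into $P$ equal intervals. This divides the vertex set into $P$ equal \emph{blocks}. An $s$-set is \emph{spread} if its vertices lie in distinct blocks.

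For $h\in[Q]$, a vertex of $A$ is \emph{marked of type $h$} if its label is one of $(h-1)\ell+1,\dots,h\ell$. An $\ell$-subset of $A$ is \emph{marked of type $h$} if it has one vertex with each of these labels. All marked vertices lie in the first block, so a spread set contains at most one of them. Independently for every spread set $T$, choose $J(T)$ uniformly among the $d$-subsets of
\[
\{h\in[Q]:T\text{ has no marked vertex of type }h\}.
\]

\begin{definition}\label{def:W}
A $k$-set $e$ is an edge of $W$ if it satisfies all of the following.
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=*]
\item At least $s$ cells contain exactly one vertex of $e$.
\item If $j\ge1$, $e\subseteq R_j$ and $\ell$ vertices of $e$ lie in one cell of $Y_j$, then the other vertices lie in $R_{j-1}$.
\item If $e\subseteq R$ and $|e\cap x|\ge\ell-2$ for a cell $x$, then
\[
|e\cap(A\setminus x)|\not\equiv0\quad\text{when }x\subseteq A,\qquad
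|e\cap(A\cup x)|\not\equiv\ell\quad\text{when }x\subseteq B.
\]
\item If $e\subseteq R$, $|e\cap x|=\ell-2$ and $|e\cap y|=2$ for cells $x,y\subseteq A$, then one of the other vertices of $e$ lies in $A$ and either has its position in the window of $x$ or has the label following that of $y$.
\item If $S\subseteq e$ is a marked $\ell$-set of type $h$, then $e\setminus S$ is spread and $h\in J(e\setminus S)$.
\end{enumerate}
\end{definition}

We will often use the following form of (W1):
\begin{equation}\label{eq:fresh}
\parbox{0.85\textwidth}{if an $\ell$-set $S$ meets no cell in exactly one vertex, then every completion of $S$ avoids the cells met by $S$.}
\end{equation}

\subsection{The minimum degree}

\begin{lemma}\label{lem:degree}
If $M$ is sufficiently large, then with probability tending to $1$ as $n\to\infty$ we have $\delta_\ell(W)\ge(\alpha-o(1))\binom{n-\ell}{s}$.
\end{lemma}

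\begin{proof}
Fix an $\ell$-set $S$, and let $T$ be a uniformly random $s$-set. With probability $1-O(\eps^3)$, the vertices of $T$ lie in distinct cells not met by $S$. In that case (W1) holds for $S\cup T$. Moreover, since $\ell-2\ge3$, the cells named in (W2)--(W4) are determined by $S$. There are three cases.

\emph{Case 1: $S$ meets at most three cells.} If $S$ lies in one cell of $Y_j$, then (W2) excludes $T$ with probability $r_j^s-r_{j-1}^s=1-\alpha'$, up to an error $O(\eps^3)$.

If $S\subseteq R$, at most one cell contains $\ell-2$ vertices of $S$, because $2(\ell-2)>\ell$. Condition on $T\subseteq R$. Rule (W3) excludes at most one residue of $|T\cap A|$, so it holds with probability at least $g(p)-O(\eps^3)$. When (W4) applies, the excluded residue is $-2$, and the set that $T$ must meet has relative size $b'$ in $A$. The two rules then hold with probability at least $f(b',p)-O(\eps^3)$. Thus (W3) and (W4) exclude $T$ with probability at most $r_0^s(1-\beta')=1-\alpha'$, again up to $O(\eps^3)$. For any other $S$, rules (W2)--(W4) impose nothing.

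A marked $\ell$-set meets $\ell\ge5$ cells. So (W5) applies only if $T$ contains at least two marked vertices, which has probability $O(\eps^2)$. The normalized degree of $S$ is therefore at least $\alpha'-O(\eps^2)>\alpha$.

\emph{Case 2: $S$ meets at least four cells and is not marked.} No cell contains $\ell-2$ vertices of $S$, so (W2)--(W4) impose nothing. Rule (W5) applies only if $T$ has a marked vertex. The normalized degree is $1-O(\eps)>\alpha$.

\emph{Case 3: $S$ is marked of type $h$.} Let $T$ be spread, with $h\in J(T)$. Then $T$ has no marked vertex of type $h$, and at most one marked vertex in all. Hence $S\cup T$ meets $k$ cells, and $S$ is its only marked $\ell$-set. So $S\cup T$ is an edge. A proportion $\kappa+o(1)$ of all $s$-sets are spread. By the symmetry between the types, $h\in J(T)$ holds for an expected proportion $d/Q+o(1)$ of the spread sets. The law of large numbers, applied once for each $h\in[Q]$, and~\eqref{eq:quota} complete the proof.
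\end{proof}

From now on $M$ is fixed so that Lemma~\ref{lem:degree} holds. In particular, the number of cells does not depend on $n$.

\section{Homomorphisms from a product of hosts}\label{sec:hom}

\subsection{The forbidden hypergraph}

Put $\lambda=1-\alpha$ and $t=(m+1)s^{m+1}+s(P+1)^2$. Choose $\delta>0$ sufficiently small, and then $n_0$ sufficiently large, in terms of the parameters fixed so far.

Let $G$ be an $\alpha$-dense $k$-graph with at least $n_0$ vertices. By Lemma~\ref{lem:sample}, it has an $n_0$-set $U$ that induces an $(\alpha-\delta)$-dense $k$-graph. As $D$ ranges over the sets of at most $t$ vertices, $G[U\cup D]$ takes boundedly many forms, up to isomorphisms fixing $U$ pointwise. Choose one $D$ of each form, and let $H$ be the subgraph induced by $U$ and all the chosen sets. The order of $H$ is bounded independently of $G$.

Thus only finitely many pairs $(H,U)$ arise, up to isomorphism. List them as $(H_i,U_i)$ for $i\in[r]$, and fix for each $i$ an $\alpha$-dense $k$-graph $G_i$ that gives rise to $(H_i,U_i)$. Define
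\[
F=H_1\times\dots\times H_r.
\]
Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:upper}
\gam(F)\le\alpha.
\end{equation}

For the rest of this section, suppose that there is a homomorphism from $F$ to $W$, for some $n$ and some choice of the sets $J(T)$. We restrict it to $\prod_iU_i$. We say that a point lies in a cell, or in any other subset of $V(W)$, if its image does. The choice of the $H_i$ gives the following \emph{extension property}:
\begin{equation}\label{eq:extension}
\parbox{0.85\textwidth}{for any sets $D_i\subseteq V(G_i)$ with $|D_i|\le t$, the map on $\prod_iU_i$ extends to a homomorphism from $\prod_iG_i[U_i\cup D_i]$ to $W$.}
\end{equation}

To \emph{trim} a box is to delete boundedly many vertices from each side. Here and below, the bound depends only on $k$ and the number of cells. It does not depend on $r$ or $n_0$. We use repeatedly that deleting the coordinates of a maximal family of disjoint points in a cell leaves a box with no point in that cell.

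\subsection{A box inside \texorpdfstring{$R$}{R}}

\begin{lemma}\label{lem:box}
There is a box $X=\prod_iX_i\subseteq\prod_iU_i$, all of whose points lie in $R$, such that the following hold for $X$ and for its trimmings.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have $|X_i|^s\ge\lambda n_0^s$, and $G_i[X_i]$ is $\tau(b)$-dense. In particular, any set of at most $\ell$ vertices of $X_i$ lies in an edge of $G_i[X_i]$.
\item Suppose that $q=3$, and let $S_i,S_i'\subseteq X_i$ be $\ell$-sets for each $i$. There are $s$-sets $T_i$ completing both $S_i$ and $S_i'$ in $G_i$, and an extension as in~\eqref{eq:extension}, such that all points of $\prod_iT_i$ lie in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $X^m=\prod_iU_i$. For $j=m,\dots,1$, given a box $X^j$ lying in $R_j$, we find a box $X^{j-1}\subseteq X^j$ lying in $R_{j-1}$.

Suppose first that some cell of $Y_j$ contains $\ell$ disjoint points of $X^j$. Let $S_i^j$ be the set of their $i$-th coordinates. Let $X_i^{j-1}$ be the union of the completions of $S_i^j$ inside $X_i^j$. Aligning completions puts any point of $X^{j-1}$ in an edge of $X^j$ with the chosen $\ell$ points. By (W2), that point lies in $R_{j-1}$. Counting tuples gives
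\[
|X_i^{j-1}|^s\ge|X_i^j|^s-(\lambda+\delta)n_0^s.
\]
If there is no such cell, trim $X^j$ to remove all points of $Y_j$. This lowers $|X_i^j|^s$ by at most $\delta n_0^s$.

Let $X=X^0$, and let $m'$ be the number of steps of the first kind. Even after further trimming,
\begin{equation}\label{eq:size}
|X_i|^s\ge\bigl(1-m'\lambda-(m+1)\delta\bigr)n_0^s.
\end{equation}
At most $(\lambda+\delta)n_0^s$ tuples from $U_i$ fail to complete a given $\ell$-subset of $U_i$. By~\eqref{eq:beta} and~\eqref{eq:gap},
\[
\frac{\lambda}{1-m\lambda}=1-\beta<1-\tau(b).
\]
So (i) holds when $\delta$ is small.

For (ii), note that $1-m\lambda=2\lambda$. If $m'<m$, then~\eqref{eq:size} gives $|X_i|^s>2(\lambda+\delta)n_0^s$, and we can choose $T_i$ inside $X_i$.

Suppose that $m'=m$. We repeat the descent in $G_i$ itself. Put $V_i^m=V(G_i)$, and let $V_i^{j-1}$ be the union of the completions of $S_i^j$ inside $V_i^j$. Since $G_i$ is $\alpha$-dense,
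\[
|V_i^0|^s\ge(1-m\lambda)v(G_i)^s=2\lambda\,v(G_i)^s.
\]
Fewer than $2\lambda\,v(G_i)^s$ tuples fail for $S_i$ or for $S_i'$. So there is a common completion $T_i\subseteq V_i^0$. Put $D_i^0=T_i$. For $j=1,\dots,m$, choose for each vertex of $D_i^{j-1}$ a completion of $S_i^j$ inside $V_i^j$ that contains it, and let $D_i^j$ be the union of these completions. These sets increase with $j$, and $|D_i^m|\le s^{m+1}\le t$. Apply~\eqref{eq:extension} to the sets $D_i^m$. By (W2) and downward induction on $j$, the box $\prod_iD_i^j$ lies in $R_j$. The case $j=0$ is (ii).
\end{proof}

\subsection{One coordinate determines the cell}

\begin{lemma}\label{lem:dictator}
After trimming $X$ and renumbering the factors, the cell of a point of $X$ depends only on its first coordinate. Moreover, $X$ meets at least two cells of $A$, and every cell met by $X$ corresponds to at least $\ell$ vertices of $X_1$.
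\end{lemma}

\begin{proof}
\emph{Step 1: every trimming of $X$ meets at least two cells of $A$.}
Suppose that $\ell$ disjoint points of such a box lie in a cell $x$. By Lemma~\ref{lem:box}(i), they extend to an edge in the box. By~\eqref{eq:fresh} and (W3), this edge has a point in $A\setminus x$.

If the box met at most one cell of $A$, that cell could therefore not contain $\ell$ disjoint points of the box. Trimming would then give a box inside $B$. Since $n_0$ is large, some cell contains $\ell$ disjoint points of this box. The preceding paragraph gives a point of the box in $A$, a contradiction.

\smallskip
\emph{Step 2: additivity.}
For a cell $x\subseteq R$ and a point $u$ lying in $R$, put $\chi_x(u)=1$ if $u$ lies in $A\mathbin\triangle x$, and $\chi_x(u)=0$ otherwise. Call a function on a box \emph{additive} if, modulo $2$, it is a sum of functions of single coordinates. We trim $X$ so that $\chi_x$ is additive for every cell $x$ that it still meets.

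Treat the cells in turn. If $x$ has fewer than $\ell-2$ disjoint points in the current box, remove it by trimming. Otherwise, set aside $\ell-2$ such points, which we call the \emph{root}, and delete their coordinates. Consider an edge in $R$ formed by the root, two points $u,v$ and a set $T$ of $s$ points. By (W3),
\begin{equation}\label{eq:residue}
\chi_x(u)+\chi_x(v)\quad\text{avoids a residue modulo $q$ that depends only on $x$ and $T$.}
\end{equation}

Let $q=2$, and let $u,v$ be disjoint points of the remaining box. Lemma~\ref{lem:box}(i) supplies a suitable $T$. The same $T$ works after the $i$-th coordinates of $u$ and $v$ are exchanged. By~\eqref{eq:residue}, this exchange preserves $\chi_x(u)+\chi_x(v)$ modulo $2$. Thus, for $a,a'\in X_i$, the quantity $\chi_x(a,z)+\chi_x(a',z)$ modulo $2$ takes the same value at any two disjoint choices $z$ of the other coordinates. For any two choices there is a third that is disjoint from both. So this quantity does not depend on $z$, and $\chi_x$ is additive.

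Let $q=3$. If $\chi_x$ is not constant on the remaining box, there are points $u,u'$ that differ in just one coordinate $i$ and have different values. Delete their coordinates. Suppose that the resulting box has points $v,v'$ with different values that differ in just one coordinate $j\ne i$. Adjoin the root to each of the four pairs in $\{u,u'\}\times\{v,v'\}$. In each factor, these four sets project onto at most two $\ell$-sets. By Lemma~\ref{lem:box}(ii), they have a common completion $T$ in $R$. The four pairs give all the sums $0,1,2$, contrary to~\eqref{eq:residue}. Hence $\chi_x$ depends only on coordinate $i$, and so it is additive.

\smallskip
\emph{Step 3: encoding the cells.}
Let $\mathcal Z$ be the set of cells now met by $X$. For $z\in\mathcal Z$, define
\[
\phi(z)=\psi(z)\mathbf 1+\mathbf e_z\in\mathbb F_2^{\mathcal Z},
\]
where $\mathbf 1$ is the all-one vector, $\mathbf e_z$ is a unit vector, and $\psi(z)$ is $1$ for $z\subseteq A$ and $0$ otherwise. If a point $u$ lies in $z$, then $\phi(z)=(\chi_x(u))_{x\in\mathcal Z}$. By Step~2, this vector equals $\sum_i\phi_i(u_i)$ for some maps $\phi_i:X_i\to\mathbb F_2^{\mathcal Z}$.

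The map $\phi$ is injective. Indeed, $\phi(z)=\phi(z')$ with $z\ne z'$ would force $\mathcal Z=\{z,z'\}$ and $\psi(z)\ne\psi(z')$, contrary to Step~1. Likewise, if four distinct cells have $\phi$-values summing to zero, then they make up all of $\mathcal Z$ and an odd number of them lie in $A$. By Step~1 this number is three.

Trim once more so that every value taken by $\phi_i$ is taken at least $\ell$ times. Any list of $\ell$ points can now be replaced by $\ell$ disjoint points with the same values of all the maps $\phi_i$. In particular, if $X$ meets cells $x\ne y$, it has $\ell$ disjoint points with $\ell-2$ in $x$ and two in $y$. By~\eqref{eq:fresh}, their completion meets another cell. So $X$ meets at least three cells.

\smallskip
\emph{Step 4: at most one $\phi_i$ is nonconstant.}
Suppose that at least two are nonconstant. If all nonzero differences between two values of a map $\phi_i$ were the same vector, over all $i$, then $X$ would meet only two cells. So there are indices $i\ne j$ such that $\phi_i$ and $\phi_j$ have distinct nonzero differences. Varying these two coordinates gives a rectangle whose corners lie in four distinct cells, with $\phi$-values summing to zero.

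By Step~3, these cells make up $\mathcal Z$ and exactly one of them lies in $B$. Call that cell $x$, the cell at the opposite corner $y$, and the other two $z,z'$. Choose a set $S$ of $\ell$ disjoint points, of which $\ell-2$ have the $\phi_1,\dots,\phi_r$-values of the corner in $x$, and two have those of the corner in $y$. Match the latter two with two of the former, and exchange the $i$-th coordinates within each matched pair. The resulting set $S'$ has $\ell-4$ points in $x$, two in $z$ and two in $z'$.

The sets $S$ and $S'$ have the same projections, so they have a common completion $T\subseteq X$. By~\eqref{eq:fresh} applied to $S$, all points of $T$ lie in $z\cup z'$. Hence only $x$ can contain exactly one point of $S'\cup T$. Rule (W1) now forces $\ell=5$ and $s=1$, and therefore $q=2$. Say that the point of $T$ lies in $z$. Then $S'\cup T$ has $3=\ell-2$ points in $z$ and exactly two points in $A\setminus z$. This contradicts (W3).

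Renumber so that $\phi_i$ is constant for all $i\ge2$. The lemma follows from the injectivity of $\phi$ and the last trimming.
\end{proof}

We now assign to each vertex of $X_1$ the cell of the points above it.

\subsection{Every label occurs}

\begin{lemma}\label{lem:labels}
Every label in $[M]$ occurs on a vertex of $X_1$ assigned to $A$.
\end{lemma}

\begin{proof}
Any edge of $G_1[X_1]$ can be aligned with edges inside the other sides of $X$. Its cells therefore obey (W1), (W3) and (W4). Let $\mu$ be the distribution of the cell of a uniformly random vertex of $X_1$.

Suppose that some label does not occur in $A$. As labels are cyclically ordered, $X$ meets a cell $y\subseteq A$ such that the following label does not occur in $A$. Put $p_0=\mu(A\setminus y)$, which is positive by Lemma~\ref{lem:dictator}. Apply Lemma~\ref{lem:cyclic} to the distribution of positions on $A\setminus y$. We get a cell $x\subseteq A\setminus y$, met by $X$, such that the cells of $A\setminus y$ with position in the window of $x$ have total measure at most $bp_0$.

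For $j\in\{0,1,2\}$, take an $\ell$-subset of $X_1$ with $\ell-j$ vertices in $y$ and $j$ in $x$. By (W3) for the cell $y$, the number of vertices of any completion in $A\setminus y$ is not congruent to $-j$. These choices of $j$ cover all residues. So one of the three sets is completed by a proportion at most $g(p_0)$ of the tuples in $X_1^s$.

Next take an $\ell$-subset with $\ell-2$ vertices in $x$ and two in $y$. By~\eqref{eq:fresh}, any completion avoids $x$ and $y$. By (W3) for the cell $x$, its number of vertices in $A\setminus y$ is therefore not congruent to $-2$. The label following that of $y$ is absent, so by (W4) one of these vertices has its position in the window of $x$. The proportion of completing tuples is thus at most $f(b,p_0)$.

Since $\min\{f(b,p_0),g(p_0)\}\le\tau(b)$, this contradicts Lemma~\ref{lem:box}(i).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

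\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:known} covers $\alpha=0$ and the cases set aside at the start of Section~\ref{sec:con}. In all other cases, by~\eqref{eq:upper} and Lemma~\ref{lem:degree}, it suffices to show that $W$ is $F$-free. Suppose that it is not, and let $X$ be the box given by Lemma~\ref{lem:dictator}.

By Lemma~\ref{lem:labels}, for each $h\in[Q]$ there is an $\ell$-set $S_h\subseteq X_1$ such that any $\ell$ points of $X$ whose first coordinates make up $S_h$ map to a marked set of type $h$. We consider the completions of $S_1,\dots,S_Q$ in the whole of $G_1$.

\emph{Case 1: some $s$-set $T_1$ completes more than $d$ of the sets $S_h$.}
For each $i\ge2$, fix an edge $S^{(i)}\cup T_i$ inside $X_i$, where $|S^{(i)}|=\ell$. Apply~\eqref{eq:extension} with $D_1=T_1$ and the other $D_i$ empty. Align $T_1,\dots,T_r$ into a set of $s$ points, and let $T$ be its image in $W$. Whenever $T_1$ completes $S_h$, aligning $S_h,S^{(2)},\dots,S^{(r)}$ gives a marked set of type $h$ that is completed by $T$. By (W5), $T$ is spread and $J(T)$ contains more than $d$ types. This is a contradiction.

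\emph{Case 2: every $s$-set completes at most $d$ of the sets $S_h$.}
Let $L$ be the $s$-graph formed by the sets that complete at least one $S_h$. Since $G_1$ is $\alpha$-dense, \eqref{eq:quota} gives
\[
e(L)>\frac{Q\alpha}{d}\cdot\frac{v(G_1)^s}{s!}=\binom Ps\Bigl(\frac{v(G_1)}P\Bigr)^s.
\]
This is impossible for $s=1$. For $s\ge2$, Lemma~\ref{lem:zykov} gives vertices $v_0,\dots,v_P$ of $G_1$ such that any two lie in an edge of $L$. Fix one such edge for each pair, let $D_1$ be their union, and apply~\eqref{eq:extension} with the other $D_i$ empty.

Choose disjoint points $u^0,\dots,u^P$ such that $u^a$ has first coordinate $v_a$, and its $i$-th coordinate lies in $X_i$ for each $i\ge2$. Consider $a\ne a'$. Let $T_1$ be the edge of $L$ fixed for $v_a$ and $v_{a'}$, and suppose that it completes $S_h$. For each $i\ge2$, Lemma~\ref{lem:box}(i) gives an edge inside $X_i$ containing the $i$-th coordinates of $u^a$ and $u^{a'}$. Align these edges with $S_h\cup T_1$ so that the resulting edge contains both $u^a$ and $u^{a'}$.

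The $\ell$ points of this edge above $S_h$ belong to $X$, so they map to a marked set. By (W5), the other $s$ points map to a spread set. In particular, $u^a$ and $u^{a'}$ lie in different blocks. This holds for all pairs among $P+1$ points, but there are only $P$ blocks.

Both cases are impossible. Hence $W$ is $F$-free, and $\gam(F)=\alpha$.
\end{proof}

\section{Conclusion}\label{sec:end}

For all $k>\ell\ge5$, we have shown that
\[
\mathbb Q\cap[0,1)\subseteq\Gamma^{k,\ell}\subseteq\Gamma^{k,\ell}_{\mathrm{fin}}.
\]
Thus, at every rational value in this range, the infinite family of~\cite{LZ} can be replaced by one forbidden hypergraph with the same density.

Question~\ref{ques} for $\ell\in\{2,3,4\}$ is left open by our argument. We used $\ell\ge5$ so that an $\ell$-set has at most one cell with $\ell-2$ of its vertices. The same assumption distinguishes the roles of the two cells in (W4), and it keeps the loss from (W5) at $O(\eps^2)$, below the margin $\Omega(\eps)$. For $\ell\le3$ there is a further obstacle: fixing two vertices in a cell no longer leaves two free vertices whose coordinates can be exchanged. It would also be interesting to know whether $\Gamma^{k,\ell}=\Gamma^{k,\ell}_{\mathrm{fin}}$ for all $k>\ell\ge2$.

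\end{document}
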